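\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WX}{W_X^{(q)}}
\newcommand{\WY}{W_Y^{(q)}}
\newcommand{\WU}{W_U^{(q)}}
\newcommand{\WV}{W_V^{(q)}}
\newcommand{\ZX}{Z_X^{(q)}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short solution of the exit problem\\[2pt]
for generalized refracted L\'evy processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Noba and Yano solved the two-sided exit problem for a Markov process which moves as one spectrally negative L\'evy process above zero and as another below zero. We give a short proof of their formula. By counting upcrossings we find the law of the stopped position up to a constant factor. This factor is the Laplace transform in question, and it is determined by the total mass being one. The same law yields the potential measure of the killed process.
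\end{abstract}

\section{Introduction}

Let $V$ be a real-valued Markov process with laws $\bP^V_x$, and put
\[
\tau_a^+=\inf\{t>0:V_t>a\},\qquad \tau_b^-=\inf\{t>0:V_t<b\}.
\]
The \emph{two-sided exit problem} asks for the value of
\begin{equation}\label{problem}
\bE^V_x\big(e^{-q\tau_a^+};\tau_a^+<\tau_b^-\big),\qquad q\ge0,\quad x\in[b,a].
\end{equation}
For a spectrally negative L\'evy process the answer is a ratio of two values of the scale function.

Kyprianou and Loeffen \cite{KL} found a similar answer for a process whose drift changes at a given level. Noba and Yano \cite{NY} allowed the whole Laplace exponent to change. Their \emph{generalized refracted L\'evy process} $U$ moves as $X$ above zero and as $Y$ below zero, where $X$ and $Y$ are spectrally negative L\'evy processes and $X$ has no Gaussian component. They proved in \cite[Theorem 6.2]{NY} that, for $b<0<a$, the quantity \eqref{problem} for $U$ equals $\WU(x,b)/\WU(a,b)$, with an explicit function $\WU$ which is recalled in Theorem \ref{main}.

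Their proof is a calculation with excursion measures. They evaluate the passage time and overshoot functionals of the excursion measure of $X$ and identify its normalizing constant (Theorems 3.1 and 3.4). They compute the Laplace exponent of the inverse local time of $U$ (Theorem 5.2), and prove a renewal formula, separately for regular and irregular origin (Lemma 6.1). The resulting terms are then added up. In later work, Noba \cite{N1} obtained the ratio form for standard processes without positive jumps, but there the scale function is defined through an excursion measure and remains to be evaluated. The extension of the model in \cite{N2} uses the excursion identities of \cite{NY}. Samanta and Watson \cite{SW} state a version with state-dependent killing as a direct extension of \cite{NY}, and omit the proof.

The proof given here makes no calculation under an excursion measure and uses no local time. One argument covers bounded and unbounded variation. We start $U$ at $0$ and stop it when it leaves $[b,a]$ or when an exponential clock rings. If $\eps$ is small, then with probability close to one this happens during one of the trips from $\eps$ back to $0$. A single trip is described by the classical formulae for $X$ and $Y$, and the mean number of trips is a known multiple of \eqref{problem}. Since probabilities add up to one, we get
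\begin{multline}\label{intro}
\frac{1}{\bE^U_0\big(e^{-q\tau_a^+};\tau_a^+<\tau_b^-\big)}
=1+q\int_0^a\WX(v)\,dv\\
+\int\bigg(1-\frac{\WY(u-b)}{\WY(-b)}\bigg)\WX(a-v)\,\tPi_X(du\,dv)
\end{multline}
in the notation of Section \ref{sec:pre}. The three terms correspond to reaching $a$, being stopped by the clock above zero, and being stopped below zero. One Laplace transform converts \eqref{intro} into the expression of \cite{NY}.

Cutting a path at its crossings of a thin strip is an old device, familiar from L\'evy's downcrossing theorem. For spectrally negative processes, variants of it are used in the study of occupation times and Parisian ruin; see \cite{LRZ,LCP,LP}. Noba and Yano also apply the Markov property at $\tau_\eps^+$, under the excursion measure. What shortens the proof here is that we apply the device directly to $U$ and close the calculation by total mass, so that no normalizing constant has to be identified.

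The paper is arranged as follows. Section \ref{sec:pre} lists the textbook facts we use, and Section \ref{sec:id} proves an identity for the scale function of $X$. Section \ref{sec:U} recalls the definition of $U$. The exit problem is solved in Section \ref{sec:exit}. As a by-product, Section \ref{sec:pot} recovers the potential measure of the killed process. Appendix \ref{sec:app} checks a known path property which enters the definition of $U$.

\section{Notation and preliminaries}\label{sec:pre}

We write $T_0=\inf\{t>0:V_t=0\}$. In this section $V$ is a spectrally negative L\'evy process; monotone paths are always excluded. Let $\Pi_V$ be its L\'evy measure, let $\Psi_V(\beta)=\log\bE^V_0(e^{\beta V_1})$ for $\beta\ge0$, and let $\Phi_V(q)$ be the largest root of $\Psi_V(\beta)=q$. By $\Psi_V'(0)$ we mean the right derivative, which is negative exactly when $\Phi_V(0)>0$.

For $q\ge0$, the scale function $\WV$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and satisfies
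\begin{equation}\label{LT}
\int_0^\infty e^{-\beta x}\WV(x)\,dx=\frac1{\Psi_V(\beta)-q},\qquad \beta>\Phi_V(q).
\end{equation}
It is continuous and non-decreasing in $q$. We put $Z_V^{(q)}(x)=1+q\int_0^x\WV(v)\,dv$. For $b<a$, $x\le a$ and measurable $f\ge0$ we have
\begin{align}
\bE^V_x\big(e^{-q\tau_a^+};\tau_a^+<\infty\big)&=e^{-\Phi_V(q)(a-x)},\label{one}\\
\bE^V_x\big(e^{-q\tau_a^+};\tau_a^+<\tau_b^-\big)&=\frac{\WV(x-b)}{\WV(a-b)},\label{two}\\
\bE^V_x\bigg(\int_0^{\tau_a^+\wedge\tau_b^-}e^{-qt}f(V_t)\,dt\bigg)&=\int_b^af(y)\,r_V^{b,a}(x,y)\,dy,\label{pot}
\end{align}
where
\[
r_V^{b,a}(x,y)=\frac{\WV(x-b)}{\WV(a-b)}\WV(a-y)-\WV(x-y).
\]
For all this see \cite[Theorems 3.12, 8.1, 8.7 and Lemma 8.3]{K}. By \eqref{one} and \eqref{two}, for each $v>0$ the function
\begin{equation}\label{ratio}
x\longmapsto\frac{\WV(x-v)}{\WV(x)}=\bE^V_{-v}\big(e^{-q\tau_0^+};\tau_0^+<\tau_{-x}^-\big)
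\end{equation}
is non-decreasing on $(0,\infty)$ and bounded by $e^{-\Phi_V(0)v}$.

As in \cite{NY}, let $\tPi_V(du\,dv)=\Pi_V(du-v)\,dv$ on $\{u<0,\ v>0\}$. In other words,
\begin{equation}\label{tPi}
\int F(u,v)\,\tPi_V(du\,dv)=\int_{(-\infty,0)}\Pi_V(dz)\int_0^{-z}F(v+z,v)\,dv .
\end{equation}
The compensation formula for the jumps of $V$ turns \eqref{pot} into
\begin{equation}\label{jump}
\bE^V_x\big(e^{-q\tau_0^-}f(V_{\tau_0^-});\ \tau_0^-<\tau_a^+,\ V_{\tau_0^-}<0\big)
=\int f(u)\,r_V^{0,a}(x,v)\,\tPi_V(du\,dv)
\end{equation}
for $0<x<a$. Note that the expression for $r_V^{0,a}(x,v)$ vanishes when $v>a$.

Finally we recall two standard facts on creeping. If $V$ starts below zero, then $T_0=\tau_0^+$ a.s. If $V$ starts above zero and has no Gaussian component, then a.s.\ it can leave $(0,\infty)$ only by a jump into $(-\infty,0)$.

\section{An identity for scale functions}\label{sec:id}

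From now on $X$ and $Y$ are spectrally negative L\'evy processes, and $X$ has no Gaussian component. Whether or not $X$ has bounded variation, there is a real $\gamma$ such that
\begin{equation}\label{LK}
\frac{\Psi_X(\beta)}{\beta}=\gamma-\int_{(-\infty,0)}\bigg(\int_0^{-z}e^{-\beta v}\,dv+z1_{\{z>-1\}}\bigg)\Pi_X(dz),\qquad\beta>0.
\end{equation}
The next lemma is this L\'evy--Khintchine formula read through \eqref{LT}. Its only role is to match \eqref{intro} with the formula of \cite{NY}.

\begin{Lem}\label{identity}
For $q\ge0$ and $x>0$,
\[
\ZX(x)=\WX(x)\big(\Psi_X'(0)\vee0\big)
+\int\Big(\WX(x)e^{\Phi_X(0)u}-\WX(x-v)\Big)\tPi_X(du\,dv),
\]
and the integral converges absolutely.
\end{Lem}

\begin{proof}
Put $\phi=\Phi_X(0)$ and $m=\Psi_X'(0)\vee0=\lim_{\alpha\downarrow\phi}\Psi_X(\alpha)/\alpha$. Subtract \eqref{LK} at $\alpha$ from \eqref{LK} at $\beta>\alpha$, and let $\alpha\downarrow\phi$. Monotone convergence gives
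\begin{equation}\label{LK2}
\frac{\Psi_X(\beta)}{\beta}=m+\int\big(e^{-\phi v}-e^{-\beta v}\big)\tPi_X(du\,dv),\qquad\beta>\phi .
\end{equation}
Define
\[
I(x)=m+\int\bigg(e^{-\phi v}-\frac{\WX(x-v)}{\WX(x)}\bigg)\tPi_X(du\,dv),\qquad x>0.
\]
By \eqref{ratio}, the integrand is non-negative and $I$ is non-increasing. For $\beta>\Phi_X(q)$, Tonelli's theorem, \eqref{LT} and \eqref{LK2} yield
\[
\int_0^\infty e^{-\beta x}\WX(x)I(x)\,dx=\frac{\Psi_X(\beta)}{\beta(\Psi_X(\beta)-q)}
=\int_0^\infty e^{-\beta x}\ZX(x)\,dx .
\]
So the monotone function $I$ equals the continuous function $\ZX/\WX$ almost everywhere, and hence everywhere, on $(0,\infty)$.

It remains to replace $e^{-\phi v}$ by $e^{\phi u}$ when $\phi>0$. This is allowed by \eqref{tPi}: we have $\int_0^{-z}(e^{\phi(v+z)}-e^{-\phi v})\,dv=0$, and the integral of the absolute value is at most $(\phi z^2)\wedge(2/\phi)$, which is $\Pi_X$-integrable.
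\end{proof}

\section{Noba--Yano's refracted L\'evy processes}\label{sec:U}

We recall the process $U$ defined in \cite[Section 5]{NY}. If $X$ has bounded variation, $U$ runs as $X$ from a point of $[0,\infty)$ until it enters $(-\infty,0)$, then as $Y$ until it hits $0$, then as $X$ again, and so on. If $X$ has unbounded variation, one takes a path of $X$, either started at $x\ne0$ or governed by the excursion measure away from $0$, and replaces its part after $\tau_0^-$ by a path of $Y$ started at $X_{\tau_0^-}$ and stopped at $0$. Then $U$ is the strong Markov process which has these stopped laws and this excursion measure, and which spends no time at $0$.

We take this definition as given, and use only the following features of it.
\begin{itemize}
\item[(U1)] $U$ is a c\`adl\`ag strong Markov process without positive jumps.
\item[(U2)] Started at $x>0$, it has the law of $X$ up to and including time $\tau_0^-$. Started at $x<0$, it has the law of $Y$ up to time $T_0$.
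\item[(U3)] $\bP_0^U$-a.s., the set $\{t:U_t=0\}$ is Lebesgue null and every excursion starts upward. In particular, whenever $U_t\neq0$ there is $s\le t$ such that $U_s>0$ and $U$ has no zero in $[s,t]$.
\end{itemize}
The excursions of $U$ start upward because those of $X$ do. This property of $X$ belongs to the set-up of \cite{NY}, where it is taken from \cite{PPR}. A direct verification is given in Appendix \ref{sec:app}.

\section{Exit problem}\label{sec:exit}

Fix $b<0<a$ and write
\[
p(x,a)=\bE^U_x\big(e^{-q\tau_a^+};\tau_a^+<\tau_b^-\big).
\]
For $q>0$, let $\be$ be an independent exponential time of rate $q$, and put
\[
\xi=\be\wedge\tau_a^+\wedge\tau_b^-,\qquad
Qf(u)=\bE^Y_u\big(f(Y_\xi);\xi<T_0\big)\quad(u<0).
\]
Thus $p(x,a)=\bP^U_x(\xi=\tau_a^+)$.

\begin{Lem}\label{key}
Let $q>0$. Then $p(0,a)>0$, and for every bounded measurable $f\ge0$,
\begin{equation}\label{law}
\frac{\bE^U_0\big(f(U_\xi)\big)}{p(0,a)}
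=f(a)+q\int_0^af(v)\WX(a-v)\,dv+\int Qf(u)\WX(a-v)\,\tPi_X(du\,dv).
\end{equation}
\end{Lem}

\begin{proof}
For $0<\eps<a$, let $R_0=0$ and
\[
S_n=\inf\{t>R_{n-1}:U_t>\eps\},\qquad R_n=\inf\{t>S_n:U_t=0\},\qquad
J_\eps=\bigcup_{n\ge1}[S_n,R_n).
\]
By (U1), under $\bP^U_0$ we have $U_{S_n}=\eps$ on $\{S_n<\infty\}$ and $S_n\to\infty$. Hence $U\le\eps$ outside $J_\eps$.

\textbf{Step 1.} We show that $\bP_0^U$-a.s., $\xi\in J_\eps$ for all small $\eps$. We have $U_\xi\ne0$ a.s., because $U$ is not at $0$ at time $\tau_a^+$ or $\tau_b^-$, and its zero set is Lebesgue null. Take $s\le\xi$ as in (U3). If $\eps<U_s$, then $s\in[S_n,R_n)$ for some $n$, and $R_n>\xi$ because $U$ has no zero in $[s,\xi]$.

\textbf{Step 2.} Let $N_\eps=\sum_{n\ge1}\bP^U_0(S_n\le\xi)$. Apply the strong Markov property at $S_n$ and the lack of memory of $\be$, and sum over $n$. This gives
\begin{equation}\label{renewal}
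\bE^U_0\big(f(U_\xi);\xi\in J_\eps\big)=N_\eps\,\bE^U_\eps\big(f(U_\xi);\xi<T_0\big).
\end{equation}
The event $\{\xi=\tau_a^+\}$ is contained in $\{\xi\in J_\eps\}$, so in the same way
\begin{equation}\label{count}
p(0,a)=N_\eps\,\bP^U_\eps(\xi=\tau_a^+<T_0)=N_\eps\,\frac{\WX(\eps)}{\WX(a)} .
\end{equation}
The last equality follows from (U2) and \eqref{two}, since after $\tau_0^-$ the process cannot reach $a$ without hitting $0$. By Step 1 and \eqref{renewal} with $f=1$, we have $N_\eps>0$ for small $\eps$. Hence $p(0,a)>0$.

\textbf{Step 3.} Under $\bP^U_\eps$, the event $\{\xi<T_0\}$ is a.s.\ the disjoint union of $\{\xi=\tau_a^+<\tau_0^-\}$, $\{\xi=\be<\tau_0^-\}$ and $\{\tau_0^-\le\xi<T_0\}$. We apply \eqref{two} to the first event, \eqref{pot} to the second, and \eqref{jump} with the strong Markov property at $\tau_0^-$ to the third. By (U2),
\begin{multline*}
\bE^U_\eps\big(f(U_\xi);\xi<T_0\big)=f(a)\frac{\WX(\eps)}{\WX(a)}+q\int_0^af(v)\,r_X^{0,a}(\eps,v)\,dv\\
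+\int Qf(u)\,r_X^{0,a}(\eps,v)\,\tPi_X(du\,dv).
\end{multline*}
Dividing \eqref{renewal} by \eqref{count}, we therefore obtain
\[
\frac{\bE^U_0\big(f(U_\xi);\xi\in J_\eps\big)}{p(0,a)}
=f(a)+q\int_0^af(v)w_\eps(v)\,dv+\int Qf(u)w_\eps(v)\,\tPi_X(du\,dv),
\]
where
\[
w_\eps(v)=\WX(a-v)-\WX(a)\frac{\WX(\eps-v)}{\WX(\eps)} .
\]
By \eqref{ratio}, $w_\eps(v)$ is non-negative and non-decreasing as $\eps\downarrow0$, and it equals $\WX(a-v)$ once $\eps<v$. Let $\eps\downarrow0$. Step 1 and bounded convergence on the left, and monotone convergence on the right, give \eqref{law}.
\end{proof}

\begin{Thm}[{Noba--Yano \cite[Theorem 6.2]{NY}}]\label{main}
For $y<0$, put $\WU(x,y)=\WY(x-y)$ if $x\le0$, and
\begin{multline}\label{WU}
\WU(x,y)=\WX(x)\WY(-y)\big(\Psi_X'(0)\vee0\big)\\
+\int\Big(\WX(x)\WY(-y)e^{\Phi_X(0)u}-\WY(u-y)\WX(x-v)\Big)\tPi_X(du\,dv)
\end{multline}
if $x>0$. Then, for $q\ge0$, $b<0<a$ and $x\in[b,a]$,
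\begin{equation}\label{exit}
\bE^U_x\big(e^{-q\tau_a^+};\tau_a^+<\tau_b^-\big)=\frac{\WU(x,b)}{\WU(a,b)} .
\end{equation}
\end{Thm}

\begin{proof}
For $u<0$, let
\[
g(u)=\bE^Y_u\big(e^{-qT_0};T_0<\tau_b^-\big)=\frac{\WY(u-b)}{\WY(-b)} .
\]
If $q>0$, then $Q1=1-g$, and Lemma \ref{key} with $f=1$ reads
\begin{equation}\label{mass}
\frac1{p(0,a)}=\ZX(a)+\int\big(1-g(u)\big)\WX(a-v)\,\tPi_X(du\,dv)<\infty .
\end{equation}
As $q\downarrow0$, both factors of the integrand decrease to their values at $q=0$. So \eqref{mass} holds for $q=0$ too, by dominated convergence. Multiply it by $\WY(-b)$ and insert the expression for $\ZX(a)$ from Lemma \ref{identity}. We find that the integral in \eqref{WU} converges absolutely, and that
\begin{equation}\label{zero}
\frac{\WY(-b)}{p(0,a)}=\WU(a,b)\qquad\text{for all }b<0<a.
\end{equation}
This is \eqref{exit} for $x=0$. Since $U$ has no positive jumps, the strong Markov property gives
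\[
p(x,a)=g(x)\,p(0,a)\quad(b\le x<0),\qquad\quad p(0,a)=p(0,x)\,p(x,a)\quad(0<x\le a).
\]
Together with \eqref{zero}, these prove \eqref{exit} for the remaining $x$.
\end{proof}

\section{Potential measure of the killed process}\label{sec:pot}

So far we have used Lemma \ref{key} only for $f=1$. A general $f$ gives another theorem of \cite{NY}. For $y>0$, put $\WU(x,y)=\WX(x-y)$.

\begin{Thm}[{Noba--Yano \cite[Theorem 7.1]{NY}}]
For $q\ge0$, $b<0<a$ and $x\in[b,a]$, formula \eqref{pot} holds for $V=U$ with the density
\begin{equation}\label{rU}
r_U^{b,a}(x,y)=\frac{\WU(x,b)}{\WU(a,b)}\WU(a,y)-\WU(x,y),\qquad y\ne0 .
\end{equation}
\end{Thm}

\begin{proof}
Let $q>0$ and $x=0$. By (U2), $U$ spends no time at $a$ or $b$, so we may take $f$ bounded and vanishing outside $(b,a)$. Then the left-hand side of \eqref{pot} is $q^{-1}\bE_0^U(f(U_\xi))$, and $Qf(u)=q\int_b^0f(y)r_Y^{b,0}(u,y)\,dy$. By Lemma \ref{key} a density exists, and it equals $p(0,a)\WX(a-y)$ for $y>0$. For $y<0$ we write
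\[
r_Y^{b,0}(u,y)=\WY(-y)\bigg\{\bigg(1-\frac{\WY(u-y)}{\WY(-y)}\bigg)-\big(1-g(u)\big)\bigg\}
\]
and use \eqref{mass} and \eqref{zero} with lower barriers $y$ and $b$. The density is then
\[
p(0,a)\int r_Y^{b,0}(u,y)\WX(a-v)\,\tPi_X(du\,dv)=p(0,a)\WU(a,y)-\WY(-y).
\]
This proves \eqref{rU} for $x=0$. For other $x$, the strong Markov property at $T_0$ or at $\tau_x^+$ shows that a density exists and that, for a.e.\ $y$,
\begin{align*}
r_U^{b,a}(x,y)&=r_Y^{b,0}(x,y)+g(x)\,r_U^{b,a}(0,y)&&(b\le x<0),\\
r_U^{b,a}(0,y)&=r_U^{b,x}(0,y)+p(0,x)\,r_U^{b,a}(x,y)&&(0<x\le a).
\end{align*}
Substituting the case already proved gives \eqref{rU}.

Finally let $q\downarrow0$. For each $x$, the function $\WU(x,\cdot)$ decreases to $W_U^{(0)}(x,\cdot)$; when $y<0<x$ this follows from \eqref{zero}. For $q>0$ it is integrable on $[b,a]$; when $x>0$ this follows from the formula for $r_U^{b,x}(0,\cdot)$. Dominated convergence now gives the case $q=0$.
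\end{proof}

\appendix
\section{Excursions start upward}\label{sec:app}

The following known fact (see \cite{PPR}) was quoted in Section \ref{sec:U}. We include a proof to show that it needs no description of the excursion measure.

\begin{Lem}
If $X$ has no Gaussian component, then $\bP_0^X$-a.s.\ every excursion of $X$ away from $0$ starts with positive values.
\end{Lem}

\begin{proof}
Let $q>0$ and $\theta=\Phi_X(q)$. The $q$-potential density of $X$ from $0$ equals $e^{-\theta v}/\Psi_X'(\theta)$ at $v>0$; see \cite[Corollary 8.9]{K}. Let $A$ be the event that $X_{t-}>0$ and $X<0$ on $[t,\be]$ for some $t<\be$. Such a $t$ is unique. By the compensation formula, \eqref{one}, \eqref{tPi} and \eqref{LK},
\begin{align*}
\Psi_X'(\theta)\,\bP^X_0(A)&=\int e^{-\theta v}\big(1-e^{\theta u}\big)\tPi_X(du\,dv)\\
&=\int_{(-\infty,0)}\bigg(\frac{1-e^{\theta z}}{\theta}+ze^{\theta z}\bigg)\Pi_X(dz)
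=\Psi_X'(\theta)-\frac q\theta .
\end{align*}
Thus $\bP^X_0(A)+\bP^X_0(X_{\be}>0)=1$, and a.s.\ $\be$ falls in an excursion which takes positive values. Every excursion has positive length and $\be$ is independent of $X$, so a.s.\ all excursions take positive values. As there are no positive jumps, these values precede the negative ones.
\end{proof}

\end{document}
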